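# Accuracy of the Semi-Classical Approximation in the Classical Limit: a Lower Bound for the Pullen–Edmonds Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that torus quantization does not predict the individual levels of the Pullen–Edmonds model in the classical limit. At any fixed small coupling the mean error is at least of order $\hbar^{3/2}$. In units of the mean level spacing it therefore diverges at least as the square root of the principal quantum number. The bound holds for a class of rules that includes resonant normal forms of any order, and for every pairing of exact with predicted levels. Its cause is the breakdown of resonant tori, which we establish at arbitrarily low energy. As a by-product, the model has no second analytic integral near its equilibrium.

&nbsp;

Whether the Semi-Classical Approximation (SCA) can locate individual energy levels is a long-standing question in quantum chaos. Prosen and Robnik [1] argued that it cannot do so within a vanishing fraction of the mean spacing: with two degrees of freedom, the neglected terms and the spacing are both of order $\hbar^2$. Graffi, Manfredi and Salasnich [2] tested this numerically on the Pullen–Edmonds model [3]. They attributed the loss of accuracy at high levels to keeping $\hbar$ fixed, and reported that the accuracy improves in the classical limit. Later work treated the non-resonant model [4], integrable systems [5] and chaotic billiards [6]. For non-integrable oscillators, the rigorous results known to us are upper bounds. The quantum normal form describes the spectrum near the bottom of the well [7], and KAM tori give numbers within $O(\hbar^\infty)$ of some eigenvalue [8].

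The aim of this paper is to prove a lower bound in the classical limit itself. The error is larger than the estimate of [1] by a factor at least of order $\hbar^{-1/2}$, and higher orders of perturbation theory do not remove it. The mechanism is known from periodic orbit theory. A torus quantization contains the Berry–Tabor terms of its resonant tori [9], and these terms are reduced when the tori break [10]. The main difficulty is to prove that they do break in this particular model, where the breakdown is invisible at every order in the coupling.

The quantum hamiltonian is
$$H=-\frac{\hbar^2}{2}\Delta+\frac12(q_1^2+q_2^2)+\chi q_1^2q_2^2,\qquad \chi>0. \tag{1}$$
As in [2], we consider functions odd under $q\to-q$. They form two parity classes, exchanged by $q_1\leftrightarrow q_2$. Let $E_1\le E_2\le\dots$ be the eigenvalues in one class. For $\chi=0$ these are $m\hbar$, with $m$ even and multiplicity $m/2$.

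We fix $\chi$ and the window $J=[0.995,1.005]$, and let $\hbar\to0$. Then $m\simeq1/\hbar$, and the mean spacing is of order $\hbar^2$. Since $E_n/\hbar$ depends only on $\chi\hbar$, this is equivalent to the limit $m\to\infty$ with $\hbar$ and $\chi m$ constant, considered in [2].

We first recall the resonant normal form. Let $H_{cl}$ be the classical hamiltonian and $\Phi_t$ its flow on $z=(q,p)$. Set $A=\frac12|z|^2$ and $M=(X,Y,Z)$, where
$$X=q_1q_2+p_1p_2,\quad Y=q_1p_2-q_2p_1,\quad Z=\tfrac12(q_1^2+p_1^2-q_2^2-p_2^2).$$
Then $|M|=A$. The average of $q_1^2q_2^2$ over the harmonic motion is $W=(3X^2+Y^2)/8$. It generates a flow $\varphi_\tau$ on the spheres $|M|=A$:
$$X'=\tfrac12YZ,\qquad Y'=-\tfrac32XZ,\qquad Z'=XY.$$
Apply first order averaging [11] to the equations of motion and to their linearization. Uniformly for bounded $z$ and $0\le\chi t\le8$, this gives
$$d\Phi_t=O(1),\qquad M(\Phi_tz)=\varphi_{\chi t}(M(z))+O(\chi), \tag{2}$$
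and the second estimate may be differentiated once in $z$.

The flow $\varphi_\tau$ has elliptic equilibria at $X=\pm A$ and $Z=\pm A$, and hyperbolic ones at $Y=\pm A$. Let $T_0(A,\xi)$ be its period on the level $W=\xi$.

The librational motions have $A^2/8<\xi<3A^2/8$. With $\psi=\arg(\sqrt3Z-i\sqrt2Y)$ one finds $\psi'=\sqrt{3/2}\,X$, whence
$$T_0=\int_0^{2\pi}\big[4\xi-(\tfrac34A^2-2\xi)\sin^2\psi\big]^{-1/2}d\psi .$$
Here $\partial_\xi T_0<0$, and $T_0$ decreases from $\infty$ to $4\pi/(\sqrt6A)\simeq5.13/A$. For the rotational motions, $0<\xi<A^2/8$, the angle $\arg(\sqrt3X+iY)$ turns with speed $\sqrt3|Z|/2$. There $T_0$ increases from $4\pi/(\sqrt3A)\simeq7.26/A$ to $\infty$.

The rectangle $\mathcal R=\{|A-1|\le0.01,\ 0.2\le\xi\le0.35\}$ lies in the librational region. On its side $\xi=0.2$ we have $T_0>7.8$, by Jensen's inequality, and on its side $\xi=0.35$ we have $T_0<5.5$. Consequently:

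**(F)** For $|A-1|\le0.01$ and $5.9\le\tau\le7.1$, the fixed points of $\varphi_\tau$ on the sphere are the six equilibria and the two librational curves $T_0=\tau$. On the tangent plane, $d\varphi_\tau-1$ has rank 2 at the equilibria and rank 1 on the curves.

The semiclassical levels of [2] are $m\hbar+\chi\xi$, where $\xi$ solves
$$\beta_0(m\hbar,\xi)\in\{\hbar,3\hbar,\dots,(m-1)\hbar\},\qquad \beta_0(A,\xi)=\frac2\pi\int_{-\pi/4}^{\pi/4}\Big(A^2-\frac{8\xi}{2+\cos4x}\Big)_+^{1/2}dx. \tag{3}$$
Since $\pi\beta_0$ is the action integral, $-\pi\partial_\xi\beta_0=T_0$.

We allow much more general prescriptions. A *torus rule* assigns to each even $m$ with $|m\hbar-1|\le0.01$ a cluster of at most $m$ levels
$$e_{m,k}=m\hbar+\chi\xi_{m,k},\qquad 1\ge\xi_{m,1}>\xi_{m,2}>\dots\ge-1.$$
With $T_{m,k}=2\pi\hbar/(\xi_{m,k}-\xi_{m,k+1})$, we require:

- **(a)** The $\xi_{m,k}$ in $[0.2,0.35]$ are exactly the solutions of $\beta(m\hbar,\xi)\in(2\mathbb Z+1)\hbar$, where $\|\beta-\beta_0\|_{C^4(\mathcal R)}\le\delta$. The function $\beta$ may depend on $\chi$ and $\hbar$ in any way.
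- **(b)** Unless $\xi_{m,k}$ and $\xi_{m,k+1}$ both lie in $[0.2,0.35]$, we have $T_{m,k}\in[4,5.9]\cup[7.1,\infty)$.
- **(c)** $\sum_k|T_{m,k+1}-T_{m,k}|=o(\hbar^{-1/2})$, uniformly in $m$.

For the rule (3), $T_{m,k}$ is the mean of $T_0$ between two consecutive levels. Hence (b) holds, and the sum in (c) is $O(|\log\hbar|)$.

A normal form of any higher order replaces $W$ by a polynomial $W+O(\chi)$ with the same symmetries. Its period is close to $T_0$ away from the separatrix and has the usual logarithmic singularity there. It therefore gives a torus rule for small $\chi$. The conditions also leave room for corrections in powers of $\hbar$ and for a smooth readjustment of the energy scale.

**Theorem.** *There are absolute constants $\delta,\chi_0,c>0$ such that the following holds for $0<\chi\le\chi_0$ and every torus rule. For each $\hbar$, pair exact and predicted levels one-to-one, in any way that leaves no level in $J$ unpaired. Then*
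$$\liminf_{\hbar\to0}\ \hbar^{1/2}\sum_{\rm pairs}|E_n-e_{m,k}|\ \ge\ c\,\chi. \tag{4}$$

We may keep only the $O(\hbar^{-2})$ pairs with a member in $J$. Their mean error is then at least a constant times $\chi\hbar^{3/2}$, that is,
$$\frac{\text{mean error}}{\text{mean level spacing}}\ \ge\ {\rm const}\cdot\chi\,m^{1/2}.$$

The proof starts from the classical motion. Each coordinate satisfies a linear equation, for instance $\ddot q_2+(1+2\chi q_1^2)q_2=0$. Unless $q_2\equiv0$, the zeros of $q_2$ are therefore simple and at most $\pi$ apart.

The section $\{q_2=0,\ p_2>0,\ H_{cl}=E\}$ is the disc $q_1^2+p_1^2<2E$, which we rescale to the unit disc $\mathbb D$. Define $P_E:\mathbb D\to\mathbb D$ by following the orbit to the next zero of $q_2$ and then applying $z\to-z$. This map is analytic in all variables, for all $E>0$. The diagonal orbits $q_1=\pm q_2$ give fixed points $d_\pm$. The map $M$ identifies the section with the sphere $|M|=E$ minus the point $Z=E$.

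**Lemma 1.** *For large $E$, the points $d_+$ and $d_-$ are joined in $\mathbb D$ by a path containing no other periodic point of $P_E$.*

*Proof.* After rescaling, the equations become $\ddot x=-\nu x-xy^2$, $\ddot y=-\nu y-x^2y$, with $\nu=(4\chi E)^{-1/2}$. We first take $\nu=0$. With $u=(x+y)/\sqrt2$, $v=(x-y)/\sqrt2$ and $w=xy=(u^2-v^2)/2$,
$$\ddot u=-wu,\qquad \ddot v=wv,\qquad \dot u^2+\dot v^2+w^2=1.$$
The normal variational equation of the orbit $v=0$ is $\ddot\eta=u^2\eta/2$. Its monodromy matrix has positive entries, so the orbit is hyperbolic. On one branch $\mathcal U$ of its unstable manifold, $v>0$ and $\dot v>0$ in the remote past. Put $v_*=0.64$.

*(i) On $\mathcal U$ we have $\dot v>0$ as long as $v\le v_*$.*

Suppose that $\dot v$ first vanishes at $t_1$, with $a=v(t_1)\le v_*$. Then $w(t_1)\le0$. Let $[t_0,t_1]$ be the maximal interval ending at $t_1$ on which $w\le0$. On it, $|u|\le a$ and $|w|\le(a^2-u^2)/2$. Going backwards from $t_1$, as long as $\dot v\le0.2$ we have $|\dot u|\ge0.95$, and so
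$$\dot v\le\frac{a}{0.95}\int_{-a}^a\frac{a^2-u^2}2\,du\le0.185\,a<0.12.$$
This bound therefore persists down to $t_0$. Thus $b=\dot v(t_0)\le0.185a$ and $t_1-t_0\le1.35$.

At $t_0$ we have $|u|=v$, $|\dot u|=\gamma=\sqrt{1-b^2}>0.99$ and $\dot w\le0$. Hence $u\dot u<0$, and by symmetry we may take $u>0$. Continue backwards while $s=-\dot u$ is positive. Then $w>0$, $\dot v\le b$, and
$$\dot s=wu\ge\sqrt2\,w^{3/2}\ge\sqrt2\,(\gamma^2-s^2)^{3/4}.$$
So $s$ vanishes at a time $t_{-1}$ with
$$t_0-t_{-1}\le(2\gamma)^{-1/2}\int_0^1(1-\lambda^2)^{-3/4}d\lambda<1.87,$$
the integral being $\frac12B(\frac12,\frac14)<2.623$. On $[t_{-1},t_0]$ we have $v\ge a-3.22\,b\ge0.4a$ and $u\le\sqrt{2+a^2}<1.56$. Therefore
$$b\ge\int_{t_{-1}}^{t_0}wv\,dt\ge\frac{0.4a}{1.56}\int_{t_{-1}}^{t_0}wu\,dt=\frac{0.4a\gamma}{1.56}>0.25\,a,$$
a contradiction.

*(ii) Some orbit of $\mathcal U$ has $y=0$ and $\dot y>0$ at the time when $v$ reaches $v_*$.*

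Every orbit of $\mathcal U$ reaches $v_*$. Otherwise it would have a limit orbit with $v$ a positive constant, hence with $w=0$ and zero energy. By (i), the time of arrival depends continuously on the initial point.

Take an arc of the local unstable curve in $\{y=0,\dot y>0\}$ joining a point to its next return. The number of upward zeros of $y$ before arrival differs by one at the two ends of the arc. Since the zeros are simple, for some intermediate orbit an upward zero occurs exactly on arrival. At that moment
$$x=x_0=\sqrt2\,v_*,\qquad \dot x_0>\dot y_0>0,\qquad \dot x_0^2+\dot y_0^2=1.$$

*(iii) At the next zero of $y$ this orbit has $\dot x>0>\dot y$.*

While $\dot x>0$ and $y>0$, we have $\dot x\le\dot x_0$, and the orbit is a graph $y(x)$ with
$$\dot x^2y''=-xy(x-yy').$$
As long as $x-yy'>0$, the graph is concave. Then $y'<1$ and $y\le x-x_0$, so that $x-yy'\ge x_0$, and the condition persists. Hence $y''\le-(x_0/\dot x_0)^2y$.

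Put $\theta=x_0(x-x_0)/\dot x_0$. Sturm comparison gives $\theta\le\pi$ and $y\le(\dot y_0/x_0)\sin\theta$. Therefore
$$\frac yx\le\frac{\dot y_0\sin\theta}{x_0^2+\dot x_0\theta}\le\frac{\sin\theta}{1.15+\theta}\le0.4,$$
because $\max_{\theta\ge0}(\sin\theta-0.4\theta)<0.46$. Since $\ddot x=(y/x)\ddot y$ and $\ddot y\le0$, we obtain
$$\dot x\ge\dot x_0-0.4(1+\dot y_0)>0.02.$$
Thus $\dot x$ stays positive until $y$ returns to zero, which proves (iii).

Hyperbolicity and this transversal crossing persist for small $\nu$. For large $E$, the unstable curve of $d_+$ therefore passes from $p_1>0$ to $p_1<0$, and meets $p_1=0$ at some point $\zeta$. The reflection $p_1\to-p_1$ of $\mathbb D$ conjugates $P_E$ to its inverse, fixes $\zeta$ and exchanges $d_\pm$. So $\zeta$ also lies on the stable curve of $d_-$. The two arcs form the required path. ∎

We now return to $E\in I=(0.99,1.01)$, with $\chi$ small. Let $r$ be an integer with $\tau_r=\pi r\chi\in[5.95,7.05]$. The $r$-th zero of $q_2$ occurs at a time $t_r=\pi r+O(1)$. By (2), $P_E^r=\varphi_{\tau_r}+O(\chi)$, and this holds in $C^1$ away from $Z=E$.

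Use $(\xi,\psi)$ as coordinates near the curve $\{T_0=\tau_r,\ X>0\}$. Since $\partial_\xi T_0\ne0$, the points where $P_E^r$ increases $\psi$ by exactly $2\pi$ form an analytic graph $\xi=\xi_r(\psi,E)$. Let $g_r(\psi,E)$ be the increment of $\xi$ under $P_E^r$ on this graph. It is analytic on $S^1\times I$, and its zeros are the fixed points of $P^r_E$ near the curve. The resonant torus survives at energy $E$ precisely when $g_r(\cdot,E)\equiv0$.

**Lemma 2.** *For small $\chi$, no function $g_r$ vanishes identically on $S^1\times I$.*

The idea is to continue a surviving torus up to high energy. For analytic families of twist maps, periodic invariant curves were continued in a parameter in [12]. No twist condition is available here at high energy, so we use a parity argument, in the spirit of global bifurcation with nodal invariants [13].

We need the following theorem of Borel and Haefliger [14]: a closed real analytic set of dimension $k$ carries a mod 2 fundamental class, in homology with closed supports. In an open 3-cell this homology vanishes in degree 2. Hence *no loop in the cell can meet a closed analytic set of dimension 2 in exactly one point, if that point is regular of dimension 2 and the crossing is transversal.*

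*Proof.* Let $u,v=(q_1\pm q_2)/\sqrt2$. They satisfy
$$\ddot u+(1+2\chi q_1q_2)u=0,\qquad \ddot v+(1-2\chi q_1q_2)v=0,$$
and
$$(u-i\dot u)(v+i\dot v)=Z-iY. \tag{5}$$
Thus $Z-iY$ never vanishes off the diagonal orbits. For a fixed point $\zeta\ne d_\pm$ of $P^r_E$, the curve $Z-iY$, $0\le t\le t_r$, is closed. Its winding number about $0$ is locally constant on the set of such fixed points.

In the cell $\Omega=\mathbb D\times(0.99,\infty)$, let $\mathcal Z$ be the set of pairs $(\zeta,E)$ such that $\zeta\neq d_\pm$ is fixed by $P_E^r$ and has winding number $1$.

We claim that $\mathcal Z$ does not accumulate at $(d_\pm,E)$ for any $E>0.99$. Suppose it did. The small one of $u,v$, after normalization, would converge along a subsequence to a nonzero solution of
$$\ddot\eta+(1-\chi u_0^2)\eta=0,$$
where $u_0$ solves $\ddot u_0+u_0+\chi u_0^3=0$ with energy $E$. During the time $t_r$, the vector $(u_0,\dot u_0)$ turns clockwise by $r\pi$. By (5), $(\eta,\dot\eta)$ would turn by $(r\mp2)\pi$. It thus suffices to show that every solution turns by less than $(r-2)\pi$.

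For $E\in I$ this follows from (5) and the linearization of (2) at $d_+$. Indeed, there $\psi$ increases by $\sqrt{3/2}\,E\tau_r+O(\chi)>2\pi$.

For larger $E$, write $u_0=a\sin\phi$, $\mu=\chi a^2$, and $(\eta,\dot\eta)=\varrho(\sin\vartheta,\cos\vartheta)$. Then
$$\frac{d\vartheta}{d\phi}=\frac{1-\mu\sin^2\phi\,\sin^2\vartheta}{\sqrt{1+\frac\mu2(1+\sin^2\phi)}},\qquad 0\le\phi\le r\pi.$$
The right-hand side decreases with $\mu$, and $\mu$ increases with $E$. By comparison, the total turn from any initial angle decreases with $E$. This proves the claim.

Hence $\mathcal Z$ is a closed analytic subset of $\Omega$, disjoint from the two lines $\zeta=d_\pm$. Its dimension is at most 2, since otherwise $P_E^r$ would be the identity on all of $\Omega$.

Suppose now that $g_r\equiv0$. By (2) and (F), for $E\in I$ all fixed points of $P^r_E$ lie near the equilibria or near the two resonant curves. Near $X=\pm E$ the only ones are $d_\pm$. Near the other equilibria the winding number is $0$, and near the curve in $X<0$ it is $-1$. So, over $I$, the set $\mathcal Z$ is exactly the surface $\xi=\xi_r(\psi,E)$.

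At $E=1$, go from $d_+$ to $d_-$ along the meridian through $Z=-1$. This path crosses $\mathcal Z$ once, transversally. Close it by the two lines $\zeta=d_\pm$ and by the path of Lemma 1 at a large energy. The resulting loop has no other intersection with $\mathcal Z$, which is impossible. ∎

We now compare the two spectra. Fix a nonzero function $\sigma\ge0$ in $C_0^\infty(6,7)$, and put $\rho(x)=\int\sigma(\tau)e^{-i\tau x}d\tau$. Define
$$D(E)=\sum_n\rho\Big(\frac{E_n-E}{\chi\hbar}\Big),\qquad D^{Sc}(E)=\sum_{m,k}\rho\Big(\frac{e_{m,k}-E}{\chi\hbar}\Big).$$
Also fix a smooth $f$ with $0\le f\le1$, supported in the interior of $J$ and equal to $1$ on its middle half.

**Lemma 3.** *For fixed small $\chi$, $\int_J|D|\,dE=o(\hbar^{-1/2})$.*

*Proof.* Let $G_\pm(z,t)=\Phi_tz\mp z$, on the compact set $|H_{cl}(z)-1|\le0.006$, $6\le\chi t\le7$. We first show that, for some $\kappa>0$,
$${\rm meas}\{|G_\pm|\le\varepsilon\}=O(\varepsilon^{2+\kappa}). \tag{6}$$
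By compactness it suffices to work near a zero of $G=G_\pm$. There, by (2) and (F), $M(z)$ is close to an equilibrium or to a resonant curve. Put $j=2$ in the first case and $j=1$ in the second.

Let $F=M(\Phi_tz)-M(z)$. Since $M$ is even, $dF=dM\circ dG$ at the zero. By (2) and (F), $dF$ is bounded below on a $j$-dimensional space $V$ of $z$-directions, while $dG$ is bounded above, both uniformly in $\chi$. On the other hand, $\partial_tF=O(\chi)$ and $|\partial_tG|$ is bounded below. For small $\chi$, $dG$ is therefore injective on $V\oplus\mathbb R\partial_t$, and has rank at least $j+1$.

If $j=2$, the local measure is $O(\varepsilon^3)$. If $j=1$, take two components of $G$ as coordinates. They vanish on an analytic 3-manifold $S$. The nearby zeros of $G$ lie on orbits through zeros of some $g_r$, or on their mirror images. By Lemma 2 they form a set of dimension at most 2. So another component of $G$ is not identically zero on $S$. By the Weierstrass preparation theorem, it is $O(\varepsilon)$ only on a subset of $S$ of measure $O(\varepsilon^\kappa)$. This proves (6).

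In terms of the coherent states $\phi_z$,
$$4D(E)=(2\pi\hbar)^{-2}\int dz\int d\tau\,\sigma(\tau)\,e^{i\tau E/\chi\hbar}\,\big\langle\phi_z-\phi_{-z},\,e^{-iH\tau/\chi\hbar}\phi_z\big\rangle .$$
All derivatives of $H_{cl}$ are $O(1+H_{cl})$, so the standard estimates collected in [15] apply. Put $\varepsilon=\hbar^{1/2-\alpha}$, with $\alpha>0$ small. Up to errors $O(\hbar^\infty)$, uniformly for $E\in J$, we can make three restrictions in turn:

1. We may restrict $z$ to a compact set. Indeed, we can insert $h(H)^2$ with $h\in C_0^\infty$ equal to $1$ near $J$, and $\|h(H)\phi_z\|^2$ has integral $O(\hbar^\infty)$ outside a large ball.
2. We may require $|H_{cl}(z)-E|\le\varepsilon$, because $\|(H-H_{cl}(z))^N\phi_z\|=O(\hbar^{N/2})$ for every $N$.
3. We may require $|G_+|\le\varepsilon$ or $|G_-|\le\varepsilon$ at $t=\tau/\chi$. Indeed, modulo $O(\hbar^\infty)$, $e^{-itH/\hbar}\phi_z$ is a wave packet of width $\hbar^{1/2}$ centred at $\Phi_tz$.

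The remaining integrand is bounded. Integrating also in $E$ and using (6), we get
$$\int_J|D|\,dE=O(\hbar^{-2}\varepsilon^{3+\kappa}),$$
which is $o(\hbar^{-1/2})$ for small $\alpha$. ∎

**Lemma 4.** *If $\delta$ and $\chi$ are small, every torus rule satisfies $\int f|D^{Sc}|\,dE\ge c\chi\hbar^{-1/2}$ for small $\hbar$, with $c>0$ absolute.*

*Proof.* Below, $c$ and $C$ are positive absolute constants. Put $T=-\pi\partial_\xi\beta$. For small $\delta$, we have $T>5$ and $-C\le\partial_\xi T\le-c$ on $\mathcal R$.

Choose a cutoff $\theta(\xi)\in C_0^\infty(0.2,0.35)$ equal to $1$ wherever $T_0(A,\xi)\in[5.8,7.2]$ for some $|A-1|\le0.01$. Split the contribution of each cluster with the weights $\lambda_k=1-\theta(\xi_{m,k})$ and $\theta(\xi_{m,k})$.

*The non-resonant part.* If $\lambda_k\neq0$, then $T_{m,k}\in[4,5.9]\cup[7.1,\infty)$, by (a) and (b). With $x_k=\xi_{m,k}/\hbar$,
$$e^{-i\tau x_k}=h(\tau,T_{m,k})\big(e^{-i\tau x_{k+1}}-e^{-i\tau x_k}\big),\qquad h(\tau,T)=(e^{2\pi i\tau/T}-1)^{-1}.$$
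For $T,T'$ in this range, the $C^2[6,7]$ norms in $\tau$ satisfy
$$\|h(\cdot,T)\|\le CT,\qquad \|h(\cdot,T)-h(\cdot,T')\|\le C|T-T'|.$$
Summation by parts, together with (c), gives
$$\sum_k\lambda_k\rho(x_k-x)=\sum_k\int\sigma(\tau)\,a_k(\tau)\,e^{i\tau(x-x_k)}d\tau,\qquad \sum_k\|a_k\|_{C^2}=o(\hbar^{-1/2}).$$
The left-hand side thus has $L^1(dx)$ norm $o(\hbar^{-1/2})$. Here $x=(E-m\hbar)/\chi\hbar$, so $dE=\chi\hbar\,dx$, and there are $O(1/\hbar)$ clusters. The total contribution to $\int|D^{Sc}|dE$ is $o(\hbar^{-1/2})$.

*The resonant part.* Evaluate $\beta$ and $T$ at $(m\hbar,\xi)$, where $\xi=(E-m\hbar)/\chi$. If $\xi$ is outside $[0.2,0.35]$, the contribution of the cluster is $O(\hbar^\infty)$. Otherwise set $j_0=(\beta/\hbar-1)/2$. The level with action $(2j+1)\hbar$ enters $\rho$ with the argument
$$-\frac{2\pi}{T}(j-j_0)+O\big(\hbar(j-j_0)^2\big).$$
Since $\rho$ decays rapidly, Poisson summation gives, up to $O(\hbar)$,
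$$\theta(\xi)\,T\sum_l\sigma(lT)\,e^{-2\pi ilj_0}=-T\sigma(T)\,e^{-i\pi\beta/\hbar}.$$

Therefore $D^{Sc}=-D_0+o(\hbar^{-1/2})$ in $L^1(J)$, where
$$D_0(E)=\sum_mb_m(E)\,e^{-i\Theta_m(E)},\qquad b_m=T\sigma(T),\qquad \Theta_m=\pi\beta/\hbar,$$
and $b_m=0$ outside $\mathcal R$.

*Upper bound on $D_0$.* At fixed $E$, the sum runs over an interval of length at most $C\chi/\hbar$. The amplitude has bounded variation in $m$, and
$$\partial_m^2\Theta_m=\hbar\chi^{-2}\big(-\partial_\xi T+O(\chi)\big).$$
Van der Corput's test [16] bounds an exponential sum of length $N$, whose phase has second derivative of order $\Lambda$, by $C(N\Lambda^{1/2}+\Lambda^{-1/2})$. With partial summation it gives
$$|D_0|\le C\hbar^{-1/2}. \tag{7}$$

*Mean square of $D_0$.* We have $\partial_E\Theta_m=-T/\chi\hbar$. On the support of $b_mb_{m'}$, the mean value theorem gives
$$|\partial_E(\Theta_m-\Theta_{m'})|\ge c|m-m'|\chi^{-2},\qquad |\partial_E^{1+l}(\Theta_m-\Theta_{m'})|\le C|m-m'|\chi^{-2-l}\quad(l=1,2).$$
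This support has length at most $C\chi$, and $|\partial_E^lb_m|\le C\chi^{-l}$. Two integrations by parts therefore bound the $(m,m')$ cross term of $\int f|D_0|^2dE$ by $C\chi^3|m-m'|^{-2}$.

On the other hand, at least $c/\hbar$ diagonal terms exceed $c\chi$. Hence
$$\int f|D_0|^2dE\ge(c\chi-C\chi^3)/\hbar.$$
Dividing by the bound (7) proves the lemma. ∎

*Proof of the Theorem.* A pair $(E_n,e_{m,k})$ contributes at most $\|\rho'\|_{L^1}|E_n-e_{m,k}|$ to $\int f|D-D^{Sc}|\,dE$. The unpaired levels lie at a fixed distance from the support of $f$. Their number grows at most polynomially in the energy and in $1/\hbar$, so together they contribute $O(\hbar^\infty)$. By Lemmas 3 and 4,
$$\|\rho'\|_{L^1}\sum_{\rm pairs}|E_n-e_{m,k}|\ \ge\ c\chi\hbar^{-1/2}-o(\hbar^{-1/2}),$$
which gives (4). ∎

Lemma 2 also has a classical consequence. Rational first integrals of this model were excluded by differential Galois theory in [17]. That result leaves open the existence of integrals defined only near the equilibrium.

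**Corollary.** *For every $\chi>0$, any first integral of $H_{cl}$ analytic near $z=0$ is functionally dependent on $H_{cl}$. In particular, Gustavson's formal integral [18] diverges.*

*Proof.* We follow Poincaré's classical argument. Let $F$ be an independent integral. After subtracting a polynomial in $H_{cl}$, we may assume that its lowest homogeneous part $F_0$, of degree $d$, is not a function of $A$ alone. Then $\{F_0,A\}=0$, so $F_0$ is a function of $M$. Averaging the terms of degree $d+2$ in $\{F,H_{cl}\}=0$ gives $\{F_0,W\}=0$.

In the librational region $X>0$ of the unit sphere, $F_0$ is thus a nonconstant analytic function of $\xi$. Choose $\xi$ with $\partial_\xi F_0\ne0$ and $T_0(1,\xi)\in(6,7)$.

Replace $F$ by its even part. The function $\lambda^{-d}F(\lambda z)=F_0+O(\lambda^2)$ is an integral for the coupling $\lambda^2\chi$, and is preserved by the corresponding map $P_E$. Take $\lambda$ small, and $r$ with $\tau_r$ closest to $T_0(1,\xi)$. For $E$ near $1$, this integral is strictly monotone in $\xi$ near the graph $\xi=\xi_r$. On that graph $P_E^r$ preserves both the integral and $\psi$ mod $2\pi$, so it fixes every point. By analyticity $g_r\equiv0$, contradicting Lemma 2. ∎

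Remark that (4) concerns the mean error under a one-to-one pairing. It does not prevent the absolute error from tending to zero, nor many predicted values from lying extremely close to some eigenvalue, as in [8]. We have not shown that the exponent $3/2$ is attained. Nor does the proof say how small $\hbar$ must be. The resonance zones are exponentially thin in $1/\chi$, so we expect the effect to appear only far beyond the range $m\le60$ explored in [2].
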